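\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\op}[1]{\ensuremath{\mathtt{#1}}}

\begin{document}

\title{Listing $st$-Paths in Directed Graphs\\ with Subquadratic Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since 1975, the best known bound for listing the $\eta$ simple paths from
$s$ to $t$ in a directed graph with $n$ vertices and $m$ arcs has been
$O((\eta+1)(m+n))$, due to Johnson and to Read and Tarjan. This amounts to one
traversal of the graph per path, or $\Theta(n^2)$ time in dense graphs.
Ferreira et al.\ removed the traversal for undirected graphs in 2012.

We show that directed graphs do not need it either. For every
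$\varepsilon>0$, we list the $st$-paths deterministically with delay
$O(n^{3/2+\varepsilon})$, using polynomial preprocessing and space. With
randomization, the total time is $\tO(n^\omega+\eta\,n^{1.529})$, where
$\omega$ is the exponent of matrix multiplication. A third algorithm spends
$\tO(|\pi|^3\log(n+\eta))$ amortized time on a path $\pi$ with $|\pi|$ arcs,
after roughly cubic preprocessing. For short paths this saves a factor of up
to $n^2$, apart from logarithms. The main steps are as follows.
\begin{enumerate}
\item Skip the non-branching parts of the backtracking. It suffices to delete
  the last vertex of each such part, so the graph changes only $O(\eta)$
  times.
\item Drive each graph search by a \emph{certificate} that reports the
  unvisited neighbors of a vertex. It stores power sums at $O(\log n)$ time
  scales and is renewed by products with the adjacency matrix.
\item Run polynomially many recursive calls side by side. All their products
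  involve the same matrix, so each costs $O(n^{1+\varepsilon})$ amortized
  time.
\item When the paths are few or short, replace the searches by tests on the
  inverse of a random matrix.
\end{enumerate}
\end{abstract}

\section{Introduction}

Listing the simple paths from a vertex $s$ to a vertex $t$ of a directed graph
($st$-paths for short) is one of the oldest enumeration problems. It is
equivalent to listing the simple cycles through a given vertex. With $n$
vertices, $m$ arcs and $\eta$ paths, the algorithms of Johnson~\cite{Johnson}
and of Read and Tarjan~\cite{ReadTarjan} take $O((\eta+1)(m+n))$ time.
Ferreira, Grossi, Marino, Pisanti, Rizzi and Sacomoto~\cite{Ferreira} proved
that for undirected graphs, time linear in the input and the output is
enough. We know of no improvement in the literature for the $st$-paths of
general directed graphs.

\textbf{Our results.}
We give three such improvements. Below, $|\pi|$ is the number of arcs of a
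path $\pi$, and $\tO$ hides factors polylogarithmic in $n$.

The first algorithm is deterministic. After polynomial preprocessing, it
outputs a new $st$-path every $O(n^{3/2+\varepsilon})$ steps and uses
polynomial space (Theorem~\ref{thm:delay}). Its core is a general way of
speeding up graph search: a large batch of breadth-first searches, each in
its own induced subgraph of one directed graph, takes
$O(n^{3/2+\varepsilon})$ time per search.

The second algorithm is randomized and takes $\tO(n^\omega+\eta\,n^{1.529})$
time in total (Theorem~\ref{thm:total}). On dense graphs it beats the 1975
bound as soon as $\eta\ge n^{0.38}$.

The third charges each path according to its own length. Up to logarithmic
factors in $n$ and $\eta$, it takes
$n^\omega+mn+\sum_\pi\min\{|\pi|^3,m\}$ time (Theorem~\ref{thm:short}).
Since $\min\{|\pi|^3,m\}\le m^{2/3}|\pi|$, the worst-case cost per arc of
output drops from $m$ to $m^{2/3}$ at every density.

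The first and third algorithms also list the paths with at most $h$ arcs. The
known cost of $O(hm)$ per path becomes $O(hn^{3/2+\varepsilon})$ and
$\tO(h^4\log(n+\eta))$, respectively.

Unlike the undirected bound, ours are not linear in the output, and they
require superlinear preprocessing. We leave open whether delay $n^{1+o(1)}$
is possible.

\textbf{History of the problem.}
Three lines of work are relevant here.

\textit{Backtrack algorithms.}
Tiernan's algorithm~\cite{Tiernan} may take exponential time per solution.
Tarjan~\cite{Tarjan} reduced this to $O(nm)$, and linear time was reached
in~\cite{Johnson,ReadTarjan,Szwarcfiter}. For paths with at most $h$ arcs,
delay $O(hm)$ is obtained in~\cite{Rizzi,Peng,Bauernoeppel}. We borrow
from~\cite{ReadTarjan,Rizzi} the idea of jumping over the longest common
prefix of the remaining paths.

\textit{Algorithms for undirected graphs.}
The algorithm of~\cite{Ferreira} maintains a certificate for the edges that
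lie on some $st$-path, and pays for it with the paths that those edges
guarantee. In a directed graph, deciding whether an arc lies on an $st$-path
is NP-complete~\cite{Fortune}. Our certificate keeps the useless arcs and
makes it cheap to pass over them.

\textit{Algorithms based on matrices.}
Early methods used symbolic powers of the adjacency matrix~\cite{Ponstein}
and were slowed down by walks that repeat vertices. Makino and
Uno~\cite{Makino} applied fast matrix multiplication to listing maximal
cliques. Comin and Rizzi~\cite{Comin} improved on this by serving a batch of
recursive calls with one rectangular product, and our batching follows that
idea. The new difficulty is that a graph search consists of up to $n$ steps,
each depending on the previous ones. Our randomized algorithms use
Sankowski's dynamic matrix inverse~\cite{Sankowski} and the low-rank
correction behind the fault-tolerant oracles of van den Brand and
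Saranurak~\cite{BrandSaranurak}. Inserting a dynamic structure into plain
backtracking is not enough, as that can take $\Theta(n)$ updates per path.

\textbf{Hard graphs for Johnson's algorithm.}
Take vertices $s,c,t$ and four sets $V_1,V_2,V_3,Q$ of $k$ vertices each. In
the sequence $\{s\},V_1,V_2,V_3,\{c\},\{t\}$, add all the arcs from each set
to the next. Also add all the arcs inside $Q\cup\{c\}$. There are $k^3$
$st$-paths, each with five arcs. Whenever Johnson's algorithm reaches $c$, it
explores and blocks $Q$, and it unblocks $Q$ on leaving $c$. It therefore
takes $\Theta(n^5)$ time. Theorem~\ref{thm:short} gives $\tO(n^3)$, which is
the output size up to logarithmic factors.

\section{Overview and Main Ideas}

\subsection*{Preliminaries}

Let $G=(V,E)$ be a directed graph without loops or parallel arcs, and let $A$
be its adjacency matrix. We write $N^+(v)$ and $N^-(v)$ for the out- and
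in-neighbors of $v$, and $G-F$ for the subgraph induced by $V\setminus F$.
Paths are simple, and $V(\pi)$ is the vertex set of $\pi$. We assume that
$m\ge n-1$, and that the problem at hand has a solution, which one search can
check. The number of solutions is $\eta$.

\begin{problem}[Listing $st$-Paths]\label{prob:paths}
List the paths of $G$ from $s$ to $t$, for given vertices $s\neq t$.
\end{problem}

\begin{problem}[Listing Bounded $st$-Paths]\label{prob:bounded}
For a given $h<n$, list the $st$-paths of $G$ with at most $h$ arcs.
\end{problem}

We use a RAM with words of $O(\log n)$ bits. The \emph{delay} is the maximum
time from one output to the next, or to termination. ``With high
probability'' means that, with probability $1-O(n^{-d})$ for any fixed $d$,
the \emph{entire} list is correct and the time bound holds. We fix
$\omega<2.38$ such that $n\times n$ matrices can be multiplied and inverted
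with $\tO(n^\omega)$ field operations. We rely on two known results.

\begin{fact}[Lotti and Romani~\cite{Lotti}]\label{fact:rect}
For every $\varepsilon>0$ there is an integer $\kappa$ such that an
$n\times n$ matrix and an $n\times n^\kappa$ matrix can be multiplied with
$O(n^{\kappa+1+\varepsilon})$ arithmetic operations.
\end{fact}

The multiplication is done by recursion on a fixed bilinear algorithm with
rational coefficients. On integers of $O(\log n)$ bits, all intermediate
values have $O(\log n)$ bits, so the bound also holds for the running time.

\begin{fact}[Sankowski~\cite{Sankowski}; exponents as in~\cite{BNS}]
\label{fact:dyn}
After $\tO(n^\omega)$ field operations of preprocessing, one can change an
entry of an $n\times n$ matrix with $O(n^{1.529})$ operations, and read an
entry of its inverse with $O(n^{0.529})$ operations, provided that the matrix
stays nonsingular.
\end{fact}

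\subsection{Reduction to one deletion per branching}

Backtracking normally deletes every vertex of the current path. Most of these
deletions are unnecessary.

\begin{lemma}\label{lem:one}
Suppose that $v$ reaches $t$ in a directed graph $H$. Let
$\sigma=v\leadsto u$ be the longest common prefix of the $vt$-paths of $H$,
and suppose that $u\ne t$. Let $Z$ be the set of out-neighbors of $u$ that
reach $t$ in $H-u$. Then the $vt$-paths of $H$ are exactly the concatenations
$\sigma\cdot(u,z)\cdot\pi'$, where $z\in Z$ and $\pi'$ is a $zt$-path of
$H-u$. Moreover, $|Z|\ge2$.
\end{lemma}

\begin{proof}
Every $vt$-path clearly has this form. Conversely, suppose that a path $\pi'$
of $H-u$ ending in $t$ meets $\sigma$ at a vertex $x$. Following $\sigma$ to
$x$ and then $\pi'$ gives a walk from $v$ to $t$ that avoids $u$. This walk
contains a $vt$-path avoiding $u$, a contradiction. Hence each concatenation
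is simple. Finally, $Z$ is nonempty, and if it had only one element then
$\sigma$ could be prolonged.
\end{proof}

\subsection{Partition scheme}

Let $\op{extend}(F,v)$ return the path $\sigma$ and the set $Z$ of
Lemma~\ref{lem:one} for $H=G-F$, with $Z=\emptyset$ if $\sigma$ ends in $t$.
Algorithm~\ref{alg:list} is started with the one-vertex path $\rho=s$ and
$F=\emptyset$.

\begin{algorithm}[h]
\caption{$\op{list\_paths}(\rho,F)$, where $\rho=s\leadsto v$}
\label{alg:list}
\begin{algorithmic}[1]
\STATE $(\sigma,Z):=\op{extend}(F,v)$; let $u$ be the last vertex of $\sigma$
\IF{$u=t$}
  \STATE output $\rho\cdot\sigma$
\ENDIF
\FOR{$z\in Z$}
  \STATE $\op{list\_paths}(\rho\cdot\sigma\cdot(u,z),\;F\cup\{u\})$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:tree}
Algorithm~\ref{alg:list} outputs every $st$-path exactly once. Its recursion
tree has $\eta$ leaves, fewer than $2\eta$ nodes and depth less than $n$.
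Every internal node has between $2$ and $n$ children.
\end{lemma}

The proof is in the Appendix. Our task is now to perform \op{extend} without
reading all the arcs.

\subsection{Introducing the certificate}

A \emph{product} is a request for $Ax$ or $A^{\mathsf T}x$, where $x$ is a
vector of $O(\log n)$-bit integers. The matrix is always that of the input
graph, whatever has been deleted. The \emph{cost} of a computation is its
number of ordinary steps plus $n$ for each product. We will show that cost
can be turned into running time at a loss of $n^\varepsilon$.

Let $N$ be one of $N^+$ and $N^-$. A \emph{certificate} for $N$ represents a
set $U\subseteq V$ and offers the following operations.
\begin{itemize}
\item $\op{toggle}(x)$ inserts $x$ into $U$, or removes it if it is present.
\item $\op{count}(v)$ returns $|N(v)\cap U|$.
\item $\op{report}(v)$ returns the set $N(v)\cap U$.
\end{itemize}

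\begin{lemma}\label{lem:cert}
There is a deterministic certificate that is built, for any $U$, at cost
$O(n^{3/2})$. A \op{toggle} has amortized cost $O(\sqrt n\log n)$, a
\op{count} has cost $O(\sqrt n)$, and a \op{report} returning $k$ vertices
has cost $O((k+1)\sqrt n)$.
\end{lemma}

We prove this in Section~\ref{sec:cert}, and use it here as follows.

\begin{lemma}\label{lem:extend}
Operation \op{extend} can be performed at cost $O(n^{3/2}\log n)$.
\end{lemma}

\begin{proof}
Keep $U$ in a certificate for $N^-$. A \emph{sweep} from a vertex $x\notin U$
is a backward breadth-first search. It starts with $x$ in a queue. It
repeatedly takes a vertex $y$ from the queue, calls $\op{report}(y)$, removes
the reported vertices from $U$, and enqueues them with a pointer to $y$. We
use sweeps in three stages.

First, set $U=V\setminus(F\cup\{t\})$ and sweep from $t$. The pointers give a
path $P=p_0,\dots,p_\ell$ of $H=G-F$ from $p_0=v$ to $p_\ell=t$.

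Second, set $U=V\setminus(F\cup V(P))$, and keep a set $R$, initially empty,
in a certificate for $N^+$. For $i=\ell-1,\dots,0$, sweep from $p_{i+1}$
without resetting $U$, insert the visited vertices (including $p_{i+1}$) into
$R$, and record $c_i=|N^+(p_i)\cap R|$. At that moment, $R$ consists of
$p_{i+1},\dots,p_\ell$ and the vertices of $H$ outside $P$ that reach one of
them through vertices outside $P$. These are exactly the vertices that reach
$t$ in $H-\{p_0,\dots,p_i\}$. One of them is $p_{i+1}$. Hence $c_i\ge2$ if
and only if some $vt$-path follows $P$ up to $p_i$ and then takes a different
arc. So $\sigma$ ends at $u=p_i$ for the least such $i$, and $\sigma=P$ if
there is none.

Third, if $u\neq t$, set $U=V\setminus(F\cup\{u,t\})$ and sweep from $t$.
Then $Z$ consists of the visited out-neighbors of $u$.

In each stage, every vertex is reported at most once and enqueued at most
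once. We thus build $O(1)$ certificates, perform $O(n)$ operations and report
$O(n)$ vertices. Lemma~\ref{lem:cert} gives the bound.
\end{proof}

\subsection{Recursion tree and cost amortization}

The next lemma, proved in Section~\ref{sec:amort}, justifies our notion of
cost.

\begin{lemma}\label{lem:batch}
Consider a deterministic recursion of depth less than $n$ in which every call
either outputs one solution of size $O(n)$, or ends by creating between $2$
and $n$ independent child calls. Suppose that every call, excluding its
children, has cost at most $\tau$, where $n\le\tau\le n^{O(1)}$. Then, for
every $\varepsilon>0$, the solutions can be listed deterministically with
delay $O(n^\varepsilon\tau)$, using polynomial preprocessing and space.
\end{lemma}

\begin{theorem}\label{thm:delay}
For every $\varepsilon>0$ there is a constant $c$ such that
Problem~\ref{prob:paths} can be solved deterministically with delay
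$O(n^{3/2+\varepsilon})$, using $O(n^c)$ preprocessing time and space. The
same holds for Problem~\ref{prob:bounded} with delay
$O(hn^{3/2+\varepsilon})$.
\end{theorem}

\begin{proof}
In Algorithm~\ref{alg:list}, describe a child by $z$ and a pointer to the
record $(\rho,F,\sigma)$ of its parent. The child builds its own arguments in
$O(n)$ time. By Lemmas~\ref{lem:tree} and~\ref{lem:extend},
Lemma~\ref{lem:batch} applies with $\tau=O(n^{3/2}\log n)$, and with
$\varepsilon/2$ in place of $\varepsilon$.

For Problem~\ref{prob:bounded}, a call receives a prefix $\rho=s\leadsto u$
of some solution. If $u=t$, it outputs $\rho$. Otherwise, one sweep gives the
distances to $t$ in $G-V(\rho)$, and hence the out-neighbors of $u$ at
distance at most $h-|\rho|-1$. These are the possible next vertices. If there
is only one, the call appends it and repeats. If there are more, it creates a
child for each. Now $\tau=O(hn^{3/2}\log n)$.
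\end{proof}

The constant $c$ may be large. In Section~\ref{sec:prep} we combine
Theorem~\ref{thm:delay} with Fact~\ref{fact:dyn} to replace it by $\omega$.

\begin{theorem}\label{thm:total}
Problem~\ref{prob:paths} can be solved in $\tO(n^\omega+\eta\,n^{1.529})$
time and polynomial space, with high probability.
\end{theorem}

In Section~\ref{sec:short} we treat short paths.

\begin{theorem}\label{thm:short}
Let $\lambda=\log(n+\eta)$. With high probability, Problem~\ref{prob:paths}
can be solved in time
\[
  \tO\Bigl(\lambda\Bigl(n^\omega+mn+\sum_\pi\min\{|\pi|^3,m\}\Bigr)\Bigr),
\]
where $\pi$ ranges over the $st$-paths, and Problem~\ref{prob:bounded} can be
solved in time $\tO(\lambda(hmn+\eta h^4))$.
\end{theorem}

\section{Amortization strategy}\label{sec:amort}

This section proves Lemma~\ref{lem:batch}. The schedule is a sequential form
of greedy parallel backtracking~\cite{Brent,KarpZhang}.

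Take $\kappa$ from Fact~\ref{fact:rect} and let $q=n^\kappa$. We keep $q$
\emph{slots} for running calls, and a \emph{pool} of calls that have been
created but not started. Initially the pool holds the root. Whenever a slot
is free and the pool is nonempty, we start a deepest call of the pool in that
slot. A running call proceeds until it requests a product, and then waits. A
call that finishes puts its children in the pool and frees its slot. Its
record is kept until its subtree is finished.

When no call can start or proceed, we perform a \emph{round}. We write the
requested vectors as the columns of an $n\times q$ matrix, padded with zeros,
and multiply it by $A$ and by $A^{\mathsf T}$. This answers all the requests
in $O(qn^{1+\varepsilon})$ time. The round is \emph{full} if all the slots
are occupied.

\begin{lemma}\label{lem:sched}
The pool never holds more than $qn^2$ calls, and at most $\tau$ rounds are
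not full.
\end{lemma}

\begin{proof}
Fix a moment and a depth $j\ge1$, and consider the last time before that
moment at which a call of depth $j-1$ was started. The pool then held no call
of depth $j$. Since then, calls of depth $j$ can have been created only by
the at most $q$ calls of depth $j-1$ that were running. So the pool holds at
most $qn$ calls of each depth.

Next, consider the chain of calls from the root to the call that finishes
last. During every round, some call of this chain is running or in the pool.
If the round is not full, the pool is empty, so that call is running and has
a request answered. The chain has at most $n$ calls, and each makes at most
$\tau/n$ requests.
\end{proof}

A call with an unfinished subtree is running, is in the pool, or is an
ancestor of such a call. By Lemma~\ref{lem:sched}, there are $O(qn^3)$ calls
with unfinished subtrees at any time. In particular, the space is polynomial.

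Divide the time of a full round equally among its $q$ requests. Each receives
$O(n^{1+\varepsilon})$. Including its ordinary steps, each call is then
charged at most $\tau'=O(n^\varepsilon\tau)$.

\begin{lemma}\label{lem:stretch}
There is $D=n^{O(1)}$ such that every interval of the execution in which
exactly $j$ solutions are found lasts at most $2j\tau'+D$ steps.
\end{lemma}

\begin{proof}
Consider the calls that run at some point of the interval. At its end,
$O(qn^3)$ of them have unfinished subtrees. The others form whole subtrees of
the recursion, and the leaves of these subtrees finish within the interval.
Every internal node has at least two children, so these subtrees contain at
most $2j$ calls. The charges therefore add up to $(2j+O(qn^3))\tau'$. The
rounds that are not full take another $O(\tau qn^{1+\varepsilon})$ steps, by
Lemma~\ref{lem:sched}.
\end{proof}

It remains to space the outputs evenly. We use the usual output queue, with
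capacity $B=\lceil D/(2\tau')\rceil+2$. The preprocessing runs the schedule
until the queue is full or the recursion is finished. This takes polynomial
time by Lemma~\ref{lem:stretch}. We then alternate between releasing one
solution and running the schedule for $2\tau'$ steps, stopping early if the
queue becomes full.

Suppose that a release is due, that the recursion is unfinished, and that the
queue was last full $i$ releases ago. Since then the schedule has run for
$2i\tau'$ steps, and has found at least $i-D/(2\tau')$ solutions. The queue
thus holds at least $B-D/(2\tau')>0$ solutions. Once the recursion is
finished, we release whatever remains. The delay is $O(\tau')$, which proves
Lemma~\ref{lem:batch}.

\section{Certificate implementation and maintenance}\label{sec:cert}

This section proves Lemma~\ref{lem:cert}. One product gives one linear
measurement of $N(v)\cap U$ for every vertex $v$. Identifying $k$ neighbors
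takes about $k$ measurements, and we cannot renew that many often. However, a
query with $k$ answers has $k$ times as much time available, so it can afford
to correct measurements that are $k$ times as old. We therefore keep one
family of measurements for each scale of $k$. The measurements are power
sums, decoded by Newton's identities as in~\cite{Eppstein}.

Let $b=\lceil\sqrt n\rceil$. Partition $V$ into blocks numbered $1,\dots,b$,
each with at most $b$ vertices, and let $\beta(x)$ be the number of the block
of $x$. Fix a prime $p$ with $n<p\le2n$. The certificate stores the following.
\begin{enumerate}
\item The characteristic vector of $U$, and a log of the toggles. An
  insertion has sign $+1$ and a removal has sign $-1$.
\item For each \emph{level} $i=0,\dots,\lceil\log_2b\rceil$, the position of
  the log at which the level was last \emph{refreshed}. Let $U_i$ be the
  value of $U$ at that time.
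\item For each level $i$, each vertex $v$ and each $j=0,\dots,2^i$, the sum
  \[
    P_{i,j}(v)=\sum_{x\in N(v)\cap U_i}\beta(x)^j \bmod p .
  \]
\end{enumerate}
All the levels are refreshed at the start. After that, level $i$ is refreshed
every $2^ib$ toggles.

\begin{lemma}\label{lem:update}
Building the certificate has cost $O(n^{3/2})$, and \op{toggle} has amortized
cost $O(\sqrt n\log n)$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$, and take the vector with entry $\beta(x)^j\bmod p$ for
$x\in U_i$ and $0$ elsewhere. Multiply it by $A$ if $N=N^+$, and by
$A^{\mathsf T}$ if $N=N^-$. Modulo $p$, the result is $P_{i,j}(v)$ for all
$v$. Refreshing level $i$ thus has cost $O(2^in)$. The sum over all the
levels is $O(bn)$. Each level costs $O(2^in/(2^ib))=O(\sqrt n)$ per toggle,
and there are $O(\log n)$ levels.
\end{proof}

\begin{lemma}\label{lem:sums}
Given $v$ and $1\le k\le b$, the current sums
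$P_j=\sum_{x\in N(v)\cap U}\beta(x)^j\bmod p$, for $j=0,\dots,k$, can be
computed in $O(kb)$ steps.
\end{lemma}

\begin{proof}
Let $i=\lceil\log_2k\rceil$. At most $2^ib\le2kb$ toggles have occurred since
level $i$ was refreshed. Scan them, testing membership in $N(v)$ by a lookup
in $A$. For each block $r$, accumulate the sum $\delta_r$ of the signs of the
toggles that involve a vertex of $N(v)$ in that block. Then
\[
  P_j\equiv P_{i,j}(v)+\sum_{r=1}^{b}\delta_r\,r^j \pmod p ,
\]
and these $k+1$ values take $O(kb)$ steps to evaluate.
\end{proof}

\begin{lemma}\label{lem:query}
Operation \op{count} takes $O(b)$ steps. Operation \op{report} takes
$O((k+1)b)$ steps when it returns $k$ vertices.
\end{lemma}

\begin{proof}
Since $p>n$, the sum $P_0$ equals $k=|N(v)\cap U|$. Lemma~\ref{lem:sums},
with parameter $1$, gives it in $O(b)$ steps. This implements \op{count}.

To perform \op{report}, first compute $k$. If $k=0$ we are done. If $k>b$, we
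test every vertex, in $O(n)=O(kb)$ steps. Otherwise, compute $P_1,\dots,P_k$
by Lemma~\ref{lem:sums}. Let $e_j$ be the $j$th elementary symmetric function
of the multiset of the $k$ values $\beta(x)$ with $x\in N(v)\cap U$. Newton's
identities state that
\[
  e_0=1,\qquad j\,e_j=\sum_{l=1}^{j}(-1)^{l-1}e_{j-l}P_l\quad(1\le j\le k).
\]
As $k<p$, they give $e_1,\dots,e_k$ modulo $p$ in $O(k^2)$ steps, using a
precomputed table of inverses. We now know the polynomial
\[
  \sum_{j=0}^{k}(-1)^je_jX^{k-j}=\prod_{x\in N(v)\cap U}(X-\beta(x))
\]
over $\mathbb F_p$. Evaluate it at $1,\dots,b$, in $O(kb)$ steps. These
points are distinct modulo $p$, so the roots are exactly the blocks that meet
$N(v)\cap U$. There are at most $k$ such blocks, and we test all their
vertices in another $O(kb)$ steps.
\end{proof}

Lemmas~\ref{lem:update} and~\ref{lem:query} give Lemma~\ref{lem:cert}, and
the proof of Theorem~\ref{thm:delay} is complete.

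\section{Reducing the preprocessing}\label{sec:prep}

This section proves Theorem~\ref{thm:total}. For a directed graph $H$, let
$W_H$ be the matrix with a variable $a_{xy}$ in position $(x,y)$ for each arc
$(x,y)$, and zeros elsewhere. The following lemma is standard. We prove it in
the Appendix.

\begin{lemma}\label{lem:generic}
If $H$ has $\nu$ vertices, then $\det(I-W_H)$ is a nonzero polynomial of
degree at most $\nu$, over any field. Entry $(x,y)$ of $(I-W_H)^{-1}$ equals
$c_{xy}/\det(I-W_H)$, where $c_{xy}$ is a polynomial of degree less than
$\nu$ that is nonzero if and only if $x$ reaches $y$.
\end{lemma}

We will give the variables independent uniform values in a prime field
$\mathbb F_p$. A nonzero polynomial of degree at most $\nu$ then vanishes
with probability at most $\nu/p$~\cite{Schwartz}.

Given $F$, a \emph{test} asks whether a vertex $x$ reaches $t$ in $G-F-f$,
where $f$ is one more vertex or one arc. The answer is negative if $x$ or $t$
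has been deleted.

\begin{lemma}\label{lem:tests}
Operation $\op{extend}(F,v)$ can be performed with $O(n\log n)$ tests and
$O(n\log n)$ further steps.
\end{lemma}

\begin{proof}
With $n$ tests we find the set $Y$ of the vertices that lie on every
$vt$-path of $G-F$. It contains $v$ and $t$.

Let $P$ be any $vt$-path of $G-F$, and let $x,y\in Y$ be distinct. If $x$
precedes $y$ on $P$, then $x$ does not reach $t$ in $G-F-y$, because
otherwise $v$ would. If $x$ follows $y$, then it does, along $P$. So one test
compares $x$ and $y$, and the order is the same on every $vt$-path. We sort
$Y$ as $v=y_0,y_1,\dots,y_r=t$.

Suppose that $y_0,\dots,y_i$ is a common prefix of the $vt$-paths. If it can
be prolonged, its next vertex lies in $Y$, and so is $y_{i+1}$. This happens
exactly when $(y_i,y_{i+1})$ is an arc whose deletion separates $v$ from $t$.
At most $r$ further tests therefore give $\sigma$ and its last vertex $u$. If
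$u\ne t$, one test with $f=u$ for each out-neighbor of $u$ gives $Z$.
\end{proof}

To answer the tests, split every vertex $x$ into an arc $(x^-,x^+)$, and
replace every arc $(x,y)$ of $G$ by $(x^+,y^-)$. Deleting a vertex or an arc
of $G$ now means deleting one arc, and a test asks whether $x^-$ reaches
$t^+$. Let $W$ be the matrix of the split graph with $F$ deleted, evaluated
at the random values. We maintain $M=(I-W)^{-1}$ by Fact~\ref{fact:dyn}.
Suppose that one more arc $(i,j)$, of value $a$, were deleted. By the
Sherman--Morrison formula, entry $(x^-,t^+)$ of the inverse would become
\[
  M_{x^-,t^+}-\frac{a\,M_{x^-,i}\,M_{j,t^+}}{1+a\,M_{j,i}} .
\]
We answer the test positively if this value is nonzero. A test thus reads
four entries of $M$ and makes no update.

Run Algorithm~\ref{alg:list} depth first. An internal call changes $F$ twice,
once to add $u$ and once to take it out again. This is where we need the
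single deletion of Lemma~\ref{lem:one}. By Lemma~\ref{lem:tests} and
Fact~\ref{fact:dyn}, each call takes $\tO(n^{1.529})$ field operations.

A field of polynomial size cannot be trusted for exponentially many tests, so
we limit the run. Let $c$ be the constant of Theorem~\ref{thm:delay} for
$\varepsilon=1/50$. We allow $2n^c$ calls and store the paths found. If the
run finishes, we output them. Otherwise we discard them and use
Theorem~\ref{thm:delay}.

For the analysis, consider the limited run in which every test is answered
correctly. It does not depend on the random values. It involves
$O(n^{c+1}\log n)$ graphs, each with at most two relevant polynomials from
Lemma~\ref{lem:generic}. Choose a prime $p=\Theta(n^{c+d+3})$. With
probability $1-O(n^{-d})$, none of the nonzero ones vanishes. In that event
all the matrices are nonsingular, and the actual run coincides with the
correct one. It takes $\tO(n^\omega+\eta\,n^{1.529})$ time by
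Lemma~\ref{lem:tree}. If it does not finish, then $\eta>n^c$, and
Theorem~\ref{thm:delay} takes $O(n^c+\eta\,n^{1.52})=O(\eta\,n^{1.52})$ time.
This proves Theorem~\ref{thm:total}.

\section{Short paths}\label{sec:short}

This section proves Theorem~\ref{thm:short}. We now work on $G$ itself, with
$W=W_G$ evaluated at random values and $M=(I-W)^{-1}$. For a set $F$ that
does not contain $t$, define
\begin{equation}\label{eq:schur}
  g_F(z)=M_{z,t}-M_{z,F}\,(M_{F,F})^{-1}M_{F,t}.
\end{equation}
Suppose that $I-W$ and $I-W_{G-F}$ are invertible. By the block inverse
formula, $M_{F,F}$ is invertible too, and $g_F(z)$ is entry $(z,t)$ of
$(I-W_{G-F})^{-1}$ for $z\notin F$. For $z\in F$ we have $g_F(z)=0$. The same
kind of correction is used in~\cite{BrandSaranurak}.

We cannot afford to evaluate~\eqref{eq:schur} at every out-neighbor, so we
evaluate it on whole intervals. For each vertex $u$, with out-neighbors
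$z_1,z_2,\dots$, we tabulate
\[
  S_u(i,x)=\sum_{j\le i}a_{uz_j}M_{z_j,x}
  \qquad(0\le i\le|N^+(u)|,\ x\in V).
\]
Computing $M$ and this table takes $\tO(n^\omega+mn)$ field operations.

\begin{lemma}\label{lem:interval}
Let $u\in F$. For an interval $J$ of indices of out-neighbors of $u$, let
$g_F(J)=\sum_{j\in J}a_{uz_j}g_F(z_j)$. Given the vector
$(M_{F,F})^{-1}M_{F,t}$, we can compute $g_F(J)$ with $O(|F|)$ field
operations. As a function of the variables, $g_F(J)\det(I-W_{G-F})$ is a
polynomial of degree at most $n$. It is nonzero if and only if some $z_j$
with $j\in J$ reaches $t$ in $G-F$.
\end{lemma}

\begin{proof}
By~\eqref{eq:schur}, we only need the sums $\sum_{j\in J}a_{uz_j}M_{z_j,x}$
for $x\in F\cup\{t\}$. Each is a difference of two table entries. By
Lemma~\ref{lem:generic} applied to $G-F$, the polynomial is
$\sum a_{uz_j}c_{z_jt}$, summed over the $j\in J$ with $z_j\notin F$. Since
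$u\in F$, none of the variables $a_{uz_j}$ occurs in any of the polynomials
$c_{z_{j'}t}$. Hence the terms cannot cancel.
\end{proof}

\textbf{Backtracking.}
We visit the prefixes $\rho=s\leadsto u$ of the $st$-paths depth first. If
$u=t$ we output $\rho$. Otherwise let $F=V(\rho)$. The matrix $M_{F,F}$ has
one more row and column than at the parent. So we obtain its inverse, and
then $(M_{F,F})^{-1}M_{F,t}$, with $O(|F|^2)$ field operations. To find the
children, start from the interval of all the out-neighbors of $u$, and
recursively halve every interval $J$ with $g_F(J)\ne0$. This takes
$O(|F|\log n)$ operations per child.

Every prefix belongs to some $st$-path, so the total is
$O(\sum_\pi|\pi|^3\log n)$ operations. To obtain the minimum with $m$, stop
at the prefixes with $\lceil m^{1/3}\rceil$ arcs, and list their completions
in $O(m)$ time each by~\cite{Johnson,ReadTarjan}. A path $\pi$ is then
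charged $\tO(\min\{|\pi|^3,m\})$.

\textbf{The size of the field.}
As $\eta$ is unknown, we proceed in stages $i=0,1,\dots$. Stage $i$ uses
fresh random values modulo a prime $p=\Theta(n^{(d+3)2^i})$. It restarts the
backtracking, skips the paths already output, and gives up after $n^{2^i}$
prefixes. Correct runs all follow the same order, so a counter suffices for
skipping.

The correct run depends on $O(n)$ polynomials of degree at most $n$ for each
prefix. Stage $i$ therefore departs from it with probability
$O(n^{2^i+2}/p)=O(n^{-d2^i})$, and these probabilities sum to $O(n^{-d})$.
There are at most $n\eta$ prefixes, so the last stage uses numbers of
$O(\lambda)$ bits. A field operation then takes $\tO(\lambda)$ time, and the
time bounds of the stages form a geometric series. Finding the primes takes
$(\lambda\log n)^{O(1)}=O(n+\eta)$ time with high probability. This proves
the bound for Problem~\ref{prob:paths}.

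\textbf{Bounded length.}
For Problem~\ref{prob:bounded}, work in the ring $\mathbb F_p[X]/(X^{h+1})$
and replace $W$ by $XW$ in the definition of $M$. Then
$M=\sum_{l\le h}X^lW^l$. Both $M$ and the table take $O(hmn)$ field
operations, because $W$ has at most $m$ nonzero entries. Every matrix that we
invert is the identity modulo $X$, so~\eqref{eq:schur} remains valid.

The coefficient of $X^l$ in $g_F(J)$ is now the sum of the monomials of the
walks that take an arc $(u,z_j)$ with $j\in J$, followed by $l$ arcs of $G-F$
that end in $t$. Let $l_0$ be the least distance to $t$ in $G-F$ from such a
$z_j$. The coefficient is zero for $l<l_0$. For $l=l_0$ the walks are
distinct paths, so it is a nonzero polynomial of degree at most $n$. We
therefore halve $J$ when $g_F(J)\not\equiv0\pmod{X^{h-|\rho|}}$, and we do
not stop at depth $m^{1/3}$. This visits exactly the prefixes of the
solutions. Each solution is charged $\tO(h^3)$ ring operations, and each of
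these takes $\tO(h)$ field operations. The stages are as before, and the
proof of Theorem~\ref{thm:short} is complete.

\appendix

\section{Omitted Proofs}

\subsection{Lemma~\ref{lem:tree}}

\begin{proof}
We show that every call $(\rho,F)$, with $\rho=s\leadsto v$, satisfies the
following invariant: $G-F$ has a $vt$-path, and the $st$-paths of $G$ with
prefix $\rho$ are exactly the concatenations of $\rho$ with the $vt$-paths of
$G-F$. This is clear at the root.

Suppose that a call satisfies the invariant. If $u=t$, then $\sigma$ is the
only $vt$-path of $G-F$, and the call outputs the only solution with prefix
$\rho$. Otherwise, by Lemma~\ref{lem:one}, the solutions with prefix $\rho$
are the paths $\rho\cdot\sigma\cdot(u,z)\cdot\pi'$, where $z\in Z$ and $\pi'$
is a $zt$-path of $G-F-u$. Fixing $z$ gives the invariant for the
corresponding child. The children thus partition the solutions of their
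parent into $|Z|\ge2$ nonempty sets.

Each child has a longer prefix than its parent, so the depth is less than
$n$. The leaves correspond to the $\eta$ solutions, and there are at most
$\eta-1$ internal nodes.
\end{proof}

\subsection{Lemma~\ref{lem:generic}}

\begin{proof}
The determinant has constant term $1$. The form of the inverse and the degree
bounds follow from Cramer's rule. As a formal power series,
$(I-W_H)^{-1}=\sum_{l\ge0}W_H^l$, and entry $(x,y)$ is the sum of the
monomials of the walks from $x$ to $y$. It is zero if there is no such walk.
Otherwise, its terms of least degree come from the shortest paths from $x$ to
$y$. These have distinct sets of arcs, so each of their monomials has
coefficient $1$.
\end{proof}

\end{document}
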